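\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\tor}{\rho^{(2)}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{The real numbers that occur as $L^2$-torsion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which real numbers are the $L^2$-torsion of the universal cover of a closed manifold. In every odd dimension $n\geq 7$ they are exactly the differences of two numbers that can be approximated from above with an oracle for the halting problem. We also show that every computable real number, and some number of every computably enumerable Turing degree, is the $L^2$-torsion of a finite aspherical complex of dimension three.
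\end{abstract}

\maketitle

\section{Introduction}

Fifty years ago, M.~Atiyah defined the $L^2$-Betti numbers of a covering of a closed manifold and asked whether they could be irrational \cite{At}. T.~Austin proved that they can \cite{Au}. Soon afterwards {\L}.~Grabowski \cite{Gr}, and M.~Pichot, T.~Schick and A.~\.Zuk \cite{PSZ}, obtained transcendental values from universal covers. Grabowski showed that every nonnegative computable number occurs in this way.

Much less has been known about the values of the secondary invariant, the $L^2$-torsion. The familiar ones are multiples of hyperbolic volumes \cite{LS}, logarithms of Mahler measures \cite[Chapter 3]{L}, and the logarithms of rational numbers which B.~Okun and K.~Schreve obtained from right-angled Artin groups \cite{OS}. The general question was taken up by C.~L\"oh and M.~Uschold. They proved that when all Novikov--Shubin invariants are positive, the $L^2$-torsion can be computed from the word problem of the covering group \cite[Theorem 7.1]{LU}. Their realization theorem concerns only $L^2$-Betti numbers, and we know of no earlier counterpart of it for torsion.

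Our purpose here is to answer Atiyah's question about possible values for $L^2$-torsion. We first fix terminology, following \cite{L}. Let $G$ be a countable group, $\N(G)$ its von Neumann algebra, and $\tr$ the usual trace on $M_k(\N(G))$, with $\tr(1)=k$. The \textbf{Fuglede--Kadison determinant} of $A\in M_k(\N(G))$ is given by
\[
\log\det A=\inf_{\varepsilon>0}\tfrac12\tr\log(A^*A+\varepsilon)\in[-\infty,\infty).
\]
With this convention $\det A>0$ implies that $A$ is injective. The determinant is multiplicative, invariant under adjoints, monotone on positive operators, and upper semicontinuous in norm. It does not change when $G$ is replaced by a larger group. If $B$ has spectral radius less than one, then
\begin{equation}
\label{eq series}
\log\det(1-B)=-\operatorname{Re}\sum_{j\geq1}\frac{\tr(B^j)}{j}.
\end{equation}
These statements also hold in corners of $M_k(\N(G))$; see \cite{FK} and \cite[Section 3.2]{L}.

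A finite based free chain complex over $\Z G$ is \textbf{det-$L^2$-acyclic} if each of its Laplacians $\Delta_p$ has positive determinant. Its \textbf{$L^2$-torsion} is then
\begin{equation}
\label{eq torsion}
\tor=-\frac12\sum_p(-1)^p\,p\,\log\det\Delta_p .
\end{equation}
This applies to the cellular chain complex of a finite free $G$-CW complex. When we speak of the $L^2$-torsion of a finite connected complex or a closed smooth manifold $X$, we mean $\tor(\widetilde X)$, and it is understood that the universal cover $\widetilde X$ is det-$L^2$-acyclic. We use the following facts \cite[Theorems 3.35 and 3.93]{L}.
\begin{enumerate}
\item[(T1)] If two terms of a short exact sequence of based complexes are det-$L^2$-acyclic, then so is the third, and $\tor$ is additive. In particular, $\tor$ satisfies inclusion--exclusion for unions of subcomplexes.
\item[(T2)] Det-$L^2$-acyclicity and $\tor$ are preserved by simple homotopy equivalences, including subdivisions, and by induction to a larger group.
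\item[(T3)] For any finite free $G$-CW complex $Y$, the $(G\times\Z)$-complex $Y\times\R$ is det-$L^2$-acyclic with torsion zero.
\end{enumerate}
By \eqref{eq torsion}, a complex concentrated in degrees $p+1$ and $p$, whose differential is a square matrix $A$ with $\det A>0$, has torsion $(-1)^p\log\det A$.

A real number is \textbf{computable} if an algorithm approximates it to any requested accuracy. We call $r$ a \textbf{$\Pi_2$ number} if it is the infimum of a sequence of rationals computable with an oracle for the halting problem. These are the $\mathbf 0'$-right-computable numbers of \cite{LU}. They include the computable numbers, and are closed under addition and under multiplication by positive computable numbers. By Post's theorem, for each such $r$ there is a decidable relation $R$ such that, for rational $q$,
\begin{equation}
\label{eq post}
q\leq r\iff \forall i\ \exists j\ R(q,i,j).
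\end{equation}

In Section 2 we prove that the $L^2$-torsions of closed manifolds are precisely the differences of two $\Pi_2$ numbers. We decompose the regular representation of a semidirect product into monomial representations, and in each of them we let a fixed matrix act as a reversible machine. The use of machines is due to Grabowski \cite{Gr}, who read off dimensions of kernels from the computations that halt. We use a determinant to measure the computations that run forever.

The groups of Section 2 have torsion, so they cannot occur in a finite aspherical complex. In Section 3 we construct torsion-free groups with prescribed determinants by a different method. With M.~Sapir's embedding theorem \cite{Sa} and an equivariant form of the computation of Okun and Schreve, we then realize every computable number, as well as noncomputable ones, by aspherical complexes.

\section{Using monomial representations to prescribe the torsion of a closed manifold}

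Poincar\'e duality forces the $L^2$-torsion of a closed oriented manifold of even dimension to vanish. In odd dimensions we have the following description, which is our main result.

\begin{theorem}
\label{thm main}
Let $n\geq7$ be odd. For a real number $r$ the following are equivalent:
\begin{enumerate}
\item[(i)] $r$ is the $L^2$-torsion of a closed connected oriented smooth $n$-manifold;
\item[(ii)] $r$ is the $L^2$-torsion of a finite connected CW complex;
\item[(iii)] $r$ is the difference of two $\Pi_2$ numbers.
\end{enumerate}
\end{theorem}

The substance of the theorem is the implication from (iii) to (i). We begin by associating a group and a matrix to a $\Pi_2$ number $r\in[0,1]$.

For a finite or infinite binary string $\sigma$, write $0.\sigma$ for the number with that binary expansion. Take $R$ as in \eqref{eq post}. Let $C$ be the set of nonempty finite strings $\sigma$ such that, for every prefix $\tau$ of $\sigma$ and every $i\leq\abs{\sigma}$, there is a $j$ with $R(0.\tau,i,j)$. Then $C$ is computably enumerable. All nonempty prefixes of an infinite string $\mathbf u$ lie in $C$ exactly when $0.\tau\leq r$ for every prefix $\tau$ of $\mathbf u$, that is, when $0.\mathbf u\leq r$. So for a sequence $\mathbf u$ of independent fair bits,
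\begin{equation}
\label{eq prob}
\operatorname{Prob}(\text{every nonempty prefix of $\mathbf u$ lies in $C$})=r .
\end{equation}

Let $F$ be the free group on $a,b,c$. For a string $\sigma$, let $\bar\sigma\in F$ be obtained by writing $a$ for $0$ and $b$ for $1$, and put
\[
w_\sigma=\bar\sigma c\bar\sigma^{-1},\qquad H=\langle w_\sigma\mid\sigma\in C\rangle .
\]
The conjugates of $c$ by the elements of $\langle a,b\rangle$ freely generate the normal closure of $c$. Hence
\begin{equation}
\label{eq member}
w_\sigma\in H\iff\sigma\in C .
\end{equation}
Let $Q=F\times\langle t\rangle$, with $t$ of infinite order. The \textbf{level} of $p\in Q$ is its $t$-exponent. Its \textbf{height} $h(p)$ is the sum of its exponents in $a$ and $b$. Set
\[
Q_1=\ker h,\qquad Q_2=F\cap\ker h,\qquad Q_3=H,\qquad I=Q/Q_1\sqcup Q/Q_2\sqcup Q/Q_3,
\]
and form the semidirect product
\[
G=\Bigl(\bigoplus_I\Z/2\Bigr)\rtimes Q .
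\]
Let $z_i$ generate the summand indexed by the coset $Q_i$. Then $G$ is generated by $Q$ and $z_1,z_2,z_3$, subject to the relations $z_i^2=1$, $[z_i,q]=1$ for $q\in Q_i$, and $[z_i,qz_jq^{-1}]=1$ for $q\in Q$. Thus $G$ is finitely generated and recursively presented.

The dual of $\bigoplus_I\Z/2$ is $\Omega=\{0,1\}^I$, and under Haar measure the coordinates are independent fair bits. The representation $\pi_\omega$ of $G$ induced from $\omega\in\Omega$ acts on $l^2(Q)$ by
\[
[\pi_\omega(q)\xi](p)=\xi(pq),\qquad[\pi_\omega(z_i)\xi](p)=(-1)^{\omega(pQ_i)}\xi(p).
\]
By the Fourier transform and induction in stages, as in \cite[Section 3]{LPT}, the regular representation of $G$ is $\int_\Omega^\oplus\pi_\omega\,d\omega$. The trace of an element of $\N(G)$ is the integral over $\Omega$ of its diagonal entry at $1\in Q$.

Consider the commuting projections
\[
u=\tfrac12(1-z_1),\qquad m=\tfrac12(1-z_2),\qquad y=\tfrac12(1-z_3).
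\]
In $\pi_\omega$ they multiply by the bits $u(p)=\omega(pQ_1)$, $m(p)=\omega(pQ_2)$ and $y(p)=\omega(pQ_3)$. The bit $u(p)$ depends only on the height of $p$, and we write $u_j$ for its value at height $j$. The bit $m(p)$ depends only on the height and the level.

Put $s=(1-u)a+ub$. Then $\pi_\omega(s)\xi=\xi\circ S$, where $Sp=pa$ if $u(p)=0$ and $Sp=pb$ if $u(p)=1$. The map $S$ is a bijection of $Q$, because the height of $Sp$ tells us which letter was appended. Define
\begin{equation}
\label{eq V}
U=\begin{pmatrix}
(1-my)t& my\,s&0\\
0&(1-m)s& m\,c\,s^*\\
my\,t&0&(1-m)s^*
\end{pmatrix},\qquad
D=\begin{pmatrix}2&0&0\\0&1&0\\0&0&1\end{pmatrix},\qquad V=UD .
\end{equation}
The entries of $8V$ lie in $\Z G$.

\begin{proposition}
\label{prop det}
For the matrix $V$ of \eqref{eq V} we have $\log\det(1-V)=r\log2$.
\end{proposition}

\begin{proof}
Number the rows and columns by the \emph{states} $0,1,2$, so that $\pi_\omega(U)$ acts on $l^2(Q\times\{0,1,2\})$. Define a partial map $\varphi$ of $Q\times\{0,1,2\}$ by
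\[
\begin{array}{ll@{\qquad}ll}
(p,0)\mapsto(pt,0)&\text{if }m(p)y(p)=0,&(p,0)\mapsto(Sp,1)&\text{if }m(p)y(p)=1,\\
(p,1)\mapsto(Sp,1)&\text{if }m(p)=0,&(p,1)\mapsto(S^{-1}(pc),2)&\text{if }m(p)=1,\\
(p,2)\mapsto(S^{-1}p,2)&\text{if }m(p)=0,&(p,2)\mapsto(pt,0)&\text{if }m(p)y(p)=1.
\end{array}
\]
It is undefined only at the points $(p,2)$ with $m(p)=1$ and $y(p)=0$, where we say that the orbit \emph{halts}. From \eqref{eq V}, $[\pi_\omega(U)\xi](v)$ equals $\xi(\varphi(v))$ if $\varphi(v)$ is defined, and is zero otherwise.

Two rules lead into each state, and their conditions exclude one another. For state $2$ this uses $m(pc)=m(p)$. Hence $\varphi$ is injective and $U$ is a partial isometry. Moreover, $\varphi$ has no periodic points. Entering state $0$ raises the level, and no rule lowers it. A periodic orbit would therefore stay in state $1$ or in state $2$, where the height is strictly monotone.

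\emph{The determinant in terms of orbits.} The projection $U^kU^{*k}$ multiplies by the indicator function of the domain of $\varphi^k$, and $U^{*k}U^k$ by that of its range. Let $P$ be the decreasing limit of the $U^kU^{*k}$. It corresponds to the points whose orbit never halts, and it commutes with $U$ and $D$. We compute the determinant of $1-V$ separately in the corners of $1-P$ and $P$.

We have
\[
\tr\bigl((1-P)U^{*k}U^k\bigr)=\tr\bigl((1-P)U^kU^{*k}\bigr)\longrightarrow0 .
\]
So almost surely every orbit which halts is also finite in the backward direction. It follows that $1-P=\sum_{\ell\geq1}P_\ell$, where $P_\ell$ corresponds to the maximal orbits with exactly $\ell$ points. Each $P_\ell$ commutes with $V$, and $VP_\ell$ is nilpotent. Its powers have zero diagonal, so by \eqref{eq series} the determinant of $1-V$ in this corner is $1$. The positive and negative parts of $\log\abs{1-V}$ thus have equal traces in each of these corners. The positive part is bounded, so we may sum over $\ell$. Hence the determinant in the corner of $1-P$ is $1$.

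In the corner of $P$ we have $(UP)(UP)^*=P$. Since the trace is finite and faithful, $UP$ is unitary there. Therefore $VP$ has an inverse $B=D^{-1}U^*P$ of norm at most one, and $1-V=-V(1-B)$ in this corner. As $\varphi$ has no periodic points, $\tr(B^j)=0$ for $j\geq1$. By \eqref{eq series}, $\det(1-\theta B)=1$ for $0<\theta<1$, and upper semicontinuity gives $\det(1-B)\geq1$. On the other hand,
\[
(1-\theta B)^*(1-\theta B)-\theta(1-B)^*(1-B)=(1-\theta)(1-\theta B^*B)\geq0,
\]
so monotonicity gives $\det(1-B)\leq1$ on letting $\theta\to1$. The determinant of $1-V$ in the corner of $P$ is therefore that of $DP$. We have shown that
\begin{equation}
\label{eq orbit}
\log\det(1-V)=\tr(P\log D)=\log2\cdot\operatorname{Prob}\bigl(\text{the orbit of $(1,0)$ never halts}\bigr).
\end{equation}

\emph{The probability of not halting.} Suppose that the orbit is at a point $(p,0)$ with $h(p)=0$. If $m(p)y(p)=0$, it passes to $(pt,0)$. Otherwise let $k$ be the least positive height at which $m=1$ on the level of $p$. Such a $k$ exists almost surely. Put $\sigma=u_0u_1\cdots u_{k-1}$. The orbit climbs in state $1$ to $p\bar\sigma$, and then descends in state $2$ to $pw_\sigma$. It halts there if $y(pw_\sigma)=0$, and passes to $(pw_\sigma t,0)$ if $y(pw_\sigma)=1$. Thus, as long as it does not halt, the orbit of $(1,0)$ visits state $0$ once on each of the levels $0,1,2,\dots$, always at height zero.

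Now condition on $\mathbf u=u_0u_1\cdots$. If all nonempty prefixes of $\mathbf u$ lie in $C$, then in each excursion $pw_\sigma H=pH$. Hence $y(pw_\sigma)=y(p)=1$, and the orbit never halts.

Suppose instead that the prefix $\sigma$ of some length $k\geq1$ is not in $C$. The point $p$ at which the orbit enters a level is determined by $\mathbf u$ and by the bits $m$ and $y$ of lower levels. The bits $m$ and $y$ of the new level are independent of these, and $pH\neq pw_\sigma H$ by \eqref{eq member}. So with conditional probability $2^{-k-3}$ we find $m=1$ at heights $0$ and $k$, $m=0$ at the heights between, $y(p)=1$ and $y(pw_\sigma)=0$. In that event the orbit halts. The same bound applies on every level, so the orbit halts almost surely.

By \eqref{eq prob}, the probability in \eqref{eq orbit} is $r$.
\end{proof}

It remains to pass from matrices to manifolds.

\begin{proof}[Proof of Theorem \ref{thm main}]
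Triangulating the manifold shows that (i) implies (ii).

Assume (ii). The fundamental group is finitely presented, so its word problem is decidable with an oracle for the halting problem. Let $\Delta$ be one of the Laplacians, of size $k$, and choose an integer $K>\lVert\Delta\rVert$. By monotone convergence,
\[
\log\det\Delta=k\log K-\sum_{j\geq1}\frac1j\tr\bigl((1-\Delta/K)^j\bigr).
\]
The terms of the series are nonnegative rationals which can be computed from the word problem. Hence $\log\det\Delta$ is a $\Pi_2$ number, and (iii) follows from \eqref{eq torsion}. This is the argument used for $L^2$-Betti numbers in \cite{LU}.

Assume (iii). We can write $r/(2\log2)=r_2-r_3+N$, where $r_2,r_3\in[0,1]$ are $\Pi_2$ numbers and $N\in\Z$. Proposition \ref{prop det} gives finitely generated recursively presented groups $G_2,G_3$ and matrices $A_p=8(1-V_p)$ over $\Z G_p$ with $\log\det A_p=(9+r_p)\log2$. After adding the $1\times1$ block $2^{\abs N}$ to one of these matrices, we have
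\begin{equation}
\label{eq diff}
r=2\log\det A_2-2\log\det A_3 .
\end{equation}
By Higman's theorem \cite{Hi}, $G_2\times G_3$ embeds in a finitely presented group. That group is the fundamental group of a closed oriented smooth $(n-1)$-manifold $Y$. The manifold $Y\times S^1$ has $L^2$-torsion zero by (T3). We regard $A_2$ and $A_3$ as matrices over $\Z\pi$, where $\pi=\pi_1(Y\times S^1)$.

Let $M$ be any closed oriented $n$-manifold with fundamental group $\pi$ and det-$L^2$-acyclic universal cover, and let $p\in\{2,3\}$. We use the handle construction of \cite[Section 11]{Mi}. If $A_p$ has size $k$, attach $k$ trivial $p$-handles to $M\times[0,1]$. The upper boundary becomes the connected sum of $M$ with $k$ copies of $S^p\times S^{n-p}$. Band sums of parallel copies of the spheres $S^p\times\{\mathrm{pt}\}$ give $k$ disjoint framed spheres representing the rows of $A_p$, and we attach $(p+1)$-handles along them.

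The result is an oriented cobordism $W$ from $M$ to a manifold $M'$. Its dual handles have index at least $n-p\geq4$, so $M$, $W$ and $M'$ all have fundamental group $\pi$. The handle complex of $(\widetilde W,\widetilde M)$ has differential $A_p$ from degree $p+1$ to degree $p$. That of $(\widetilde W,\widetilde M')$ has differential $\pm A_p^*$ from degree $n-p+1$ to degree $n-p$. By (T1) and (T2), both $\widetilde W$ and $\widetilde M'$ are det-$L^2$-acyclic, and
\[
\tor(\widetilde M)+(-1)^p\log\det A_p=\tor(\widetilde W)=\tor(\widetilde M')+(-1)^{n-p}\log\det A_p .
\]
Since $n$ is odd, $\tor(\widetilde M')=\tor(\widetilde M)+2(-1)^p\log\det A_p$. Starting from $Y\times S^1$, perform this construction with $p=2$ and then with $p=3$. By \eqref{eq diff}, the resulting manifold has $L^2$-torsion $r$.
\end{proof}

\begin{remark}
Formula \eqref{eq orbit} is an instance of the relation between determinants of weighted shifts and Lyapunov exponents studied by C.~Deninger \cite{De}. What matters for us is its instability. An arbitrarily small chance of halting on each level removes the whole contribution of $\mathbf u$ to the determinant. This is why the determinant can detect that \emph{infinitely many} strings have been enumerated into $C$. For the instability of determinants under finite approximation of the group, see H.~Kammeyer's counterexample to the determinant approximation conjecture \cite{Ka}.
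\end{remark}

\begin{corollary}
There is a closed $7$-manifold whose $L^2$-torsion is not the limit of any computable sequence of rational numbers. The hypothesis on Novikov--Shubin invariants cannot be omitted from \cite[Theorem 7.1]{LU}.
\end{corollary}

\begin{proof}
Let $J$ be a set of positive integers which is enumerable, but not decidable, with an oracle for the halting problem. Then $r=-\sum_{j\in J}4^{-j}$ is a $\Pi_2$ number which is not computable with that oracle. By Theorem \ref{thm main} it is the $L^2$-torsion of a closed $7$-manifold. The oracle does compute the limit of every convergent computable sequence of rationals, and it decides the word problem of every finitely presented group. Both assertions follow.
\end{proof}

\section{The torsion of finite aspherical complexes}

Okun and Schreve computed the $L^2$-torsion of the right-angled Artin group of a finite rationally acyclic flag complex $L$. It is the alternating sum of the logarithms of the orders of the reduced homology groups of $L$ \cite{OS}. We let $L$ be an infinite complex with a free cocompact group action, so that these orders are replaced by Fuglede--Kadison determinants. The fundamental groups which result are graph-wreath products in the sense of P.~Kropholler and A.~Martino \cite{KM}.

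\begin{theorem}
\label{thm asph}
Every computable real number is the $L^2$-torsion of a finite aspherical CW complex of dimension three. Every computably enumerable Turing degree contains the $L^2$-torsion of such a complex.
\end{theorem}

We need two standard facts about the right-angled Artin group of a flag complex $L$; see \cite{Ch}. Both pass from finite to infinite $L$ by taking unions. For a simplex $\sigma$ of $L$, regarded as a set of vertices, let $\T^\sigma$ be the corresponding coordinate subtorus of $(S^1)^{L^{(0)}}$. The first fact is that the \textbf{Salvetti complex} $\bigcup_\sigma\T^\sigma$ is a classifying space for the group. The second is that a word representing the identity can be reduced to the empty word by interchanging neighboring letters at adjacent vertices and cancelling inverse letters.

The second fact yields the following criterion. \emph{A word is trivial if and only if its letters can be matched in inverse pairs so that any two interlaced pairs belong to adjacent vertices.} For necessity, match the letters which are cancelled together. For sufficiency, a matched pair at minimal distance commutes with all letters between its members, so it can be cancelled, and we proceed by induction.

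Let $\mathcal W$ be the set of positive words of odd length in two letters $x,y$. For $C\subseteq\mathcal W$, put
\[
G_C=\langle a,x,y\mid[a,gag^{-1}],\ g\in C\rangle,\qquad
f_C=100-(a+a^{-1}+x+x^{-1}+y+y^{-1})\in\Z G_C .
\]
Killing $a$ maps $G_C$ onto the free group $F(x,y)$. The kernel is generated by the elements $a_p=pap^{-1}$, $p\in F(x,y)$. It is the right-angled Artin group of the graph with edges $\{p,pg\}$, $g\in C$. This graph is bipartite, and each edge comes from exactly one pair $(p,g)$. The corresponding cover of the presentation complex contains the Cayley tree of $F(x,y)$, and collapsing the tree gives the Salvetti complex. Hence the presentation of $G_C$ is aspherical.

\begin{proposition}
\label{prop interval}
There is a nondegenerate interval $J\subseteq(0,\infty)$ such that every computable number in $J$ equals $\log\det f_C$ for some decidable $C\subseteq\mathcal W$. For every computably enumerable $C$, the number $\log\det f_C$ has the same Turing degree as $C$.
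\end{proposition}

\begin{proof}
Put $\lambda=1/100$. Let $N_k(C)$ be the number of words of length $k$ in the six letters $a^{\pm1},x^{\pm1},y^{\pm1}$ which are trivial in $G_C$. By \eqref{eq series},
\[
\log\det f_C=\log100-e(C),\qquad e(C)=\sum_{k\geq1}\frac{\lambda^kN_k(C)}{k}.
\]
The function $e$ is increasing, and is continuous along increasing unions. The matching criterion and the bound $N_k(C)\leq6^k$ show that $e(C)$ is computable from $C$, uniformly in $C$.

Let $\kappa=(1-6\lambda)^{-1}$, the sum of $\lambda^{\abs w}$ over all words $w$. Note that $\kappa^4<2$. We claim that if $g\in\mathcal W\setminus C$ has length $n$, then
\begin{equation}
\label{eq jump}
\alpha(g):=\frac{\lambda^{4n+4}}{4n+4}\ \leq\ e(C\cup\{g\})-e(C)\ \leq\ \lambda^{4n}\kappa^{4n+4}=:\beta(g).
\end{equation}
Call a word \emph{new} if it is trivial in $G_{C\cup\{g\}}$ but not in $G_C$. The commutator $[a,gag^{-1}]$ is new, which gives the lower bound.

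A new word has trivial image in $F(x,y)$, so it can be rewritten in the generators $a_p$, with one letter for each occurrence of $a^{\pm1}$. A matching which proves it trivial in $G_{C\cup\{g\}}$ must contain two interlaced pairs belonging to vertices $p$ and $pg$. Otherwise the same matching would prove it trivial in $G_C$. Cutting at these four letters, we see that a cyclic permutation of the original word has the form $w_1w_2w_3w_4$, where the $w_i$ have images $g,g^{-1},g,g^{-1}$ in $F(x,y)$.

A word with image $g$ contains the $n$ letters of $g$ as a subsequence. So the sum of $\lambda^{\abs w}$ over such words is at most $\lambda^n\kappa^{n+1}$, and likewise for $g^{-1}$. A word of length $k$ has at most $k$ cyclic permutations, and this factor is cancelled by the denominator in $e$. The upper bound follows.

List the elements of $\mathcal W$ of length at least $n_0$ as $g_1,g_2,\dots$, in order of length. Put $R_j=\sum_{i>j}\alpha(g_i)$. These numbers are uniformly computable and tend to zero. If $g_j$ has length $n$, the words of length $n+2$ alone give
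\[
R_j\geq\frac{2^{n+2}\lambda^{4n+12}}{4n+12}.
\]
Since $\kappa^4<2$, we can fix $n_0$ so that $\beta(g_j)<R_j$ for all $j\geq1$.

Let $\xi\in[e(\emptyset),e(\emptyset)+R_0]$ be computable. Starting with $C_0=\emptyset$, we construct sets $C_j\subseteq\{g_1,\dots,g_j\}$ such that
\[
0\leq\xi-e(C_j)\leq R_j .
\]
Given $C_{j-1}$, let $\delta=\xi-e(C_{j-1})$. At least one of the strict inequalities $\delta>\beta(g_j)$ and $\delta<R_j$ holds, and we compute until one of them is verified. In the second case put $C_j=C_{j-1}$. In the first put $C_j=C_{j-1}\cup\{g_j\}$. Then \eqref{eq jump} gives
\[
0\leq\delta-\beta(g_j)\leq\xi-e(C_j)\leq R_{j-1}-\alpha(g_j)=R_j .
\]
The union $C$ of the $C_j$ is decidable, and $e(C)=\xi$. This proves the first assertion, with $J$ the image of $[e(\emptyset),e(\emptyset)+R_0]$ under $\xi\mapsto\log100-\xi$.

Finally, let $C$ be computably enumerable. To decide from $e(C)$ whether $g\in C$, enumerate $C$ until the finite set $C'$ obtained so far is seen to satisfy $e(C)-e(C')<\alpha(g)$. By \eqref{eq jump}, $g\in C$ if and only if $g\in C'$.
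\end{proof}

The next proposition turns a determinant into the torsion of an aspherical complex.

\begin{proposition}
\label{prop asph}
Let $G$ be a group with a finite aspherical presentation, and let $f\in\Z G$ satisfy $\det f>0$. Then $\log\det f$ is the $L^2$-torsion of a finite aspherical CW complex of dimension three.
\end{proposition}

\begin{proof}
Let $K$ be the presentation complex, $K^1$ its $1$-skeleton, and $\Pi=G\times\Z$. Write $f=\sum n_gg$, and represent each $g$ in the support of $f$ by an edge loop in $K^1$. Add a loop $c$ to $K^1\times S^1$ at the base point, and attach a $2$-cell along $\prod_g gc^{n_g}g^{-1}$. The resulting $2$-complex maps to $K\times S^1$, with $c$ sent to the base point. Let $L$ be the induced $\Pi$-cover.

The part of $L$ over $K^1\times S^1$ has torsion zero by (T3). The relative chain complex is multiplication by $f$ from degree $2$ to degree $1$. So the $\Pi$-complex $L$ is det-$L^2$-acyclic, and
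\begin{equation}
\label{eq L}
\tor(L)=-\log\det f .
\end{equation}
After subdividing, we may assume that $L$ is a flag simplicial complex. Let $L'$ be its barycentric subdivision, and let $E$ be the mapping cylinder of an equivariant cellular map $L'\to\widetilde K\times\R$. Then $E$ is a contractible finite free $\Pi$-CW complex of dimension three containing $L'$. By (T2) and (T3), it is det-$L^2$-acyclic with $\tor(E)=0$.

For a nonempty simplex $\sigma$ of $L$, let $E_\sigma\subseteq L'$ be spanned by the barycenters of the simplices containing $\sigma$. It is a cone of dimension at most $2-\dim\sigma$. Put $E_\emptyset=E$, and let $\T^\emptyset$ be the base point of the Salvetti complex $\Sigma$ of $L$. We have $E_\sigma\subseteq E_\tau$ whenever $\tau\subseteq\sigma$. Define
\[
Z=\bigcup_{\sigma}E_\sigma\times\T^\sigma\subseteq E\times\Sigma,\qquad X=Z/\Pi,
\]
where the union includes the empty simplex and $\Pi$ acts diagonally. The action is free with finitely many orbits of cells, so $X$ is a finite complex. Its dimension is three.

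We build $Z$ in order of the cardinality of $\sigma$. The piece $E_\sigma\times\T^\sigma$ is attached along $E_\sigma\times\bigcup_{\tau\subsetneq\sigma}\T^\tau$. Each $E_\sigma$ is contractible, so by the gluing lemma the projection $Z\to\Sigma$ is a homotopy equivalence. Hence $X$ is aspherical. Put $\Gamma=\pi_1(X)$. Since $\T^\sigma$ is a retract of $\Sigma$, its fundamental group injects into $\Gamma$.

Now write $X=X_0\cup X_1$, where
\[
X_0=E/\Pi,\qquad X_1=\Bigl(\bigcup_{\sigma\neq\emptyset}E_\sigma\times\T^\sigma\Bigr)\Big/\Pi,\qquad X_0\cap X_1=L'/\Pi .
\]
The inclusion of $X_0$ splits the homomorphism $\Gamma\to\Pi$. So the preimages of $X_0$ and $X_0\cap X_1$ in $\widetilde X$ are $\Gamma\times_\Pi E$ and $\Gamma\times_\Pi L'$. By (T2) and \eqref{eq L}, they are det-$L^2$-acyclic with torsions $0$ and $-\log\det f$.

Filter $X_1$ by the preimages of the skeleta of $L'/\Pi$. Over the interior of a simplex $\eta=(\sigma_0\subsetneq\dots\subsetneq\sigma_k)$ of $L'$, the fiber is the torus $\T^{\sigma_0}$, of dimension $d\geq1$. Each step of the filtration therefore attaches finitely many pairs $(\eta,\partial\eta)\times\T^{\sigma_0}$. The relative chain complex of such a pair over $\Z\Gamma$ is, up to a shift, induced from the $\Z^d$-complex $\R^d$. By (T1)--(T3), the preimage of $X_1$ in $\widetilde X$ is det-$L^2$-acyclic with torsion zero.

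By (T1), $\widetilde X$ is det-$L^2$-acyclic, and $\tor(\widetilde X)=0+0-(-\log\det f)=\log\det f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm asph}]
Sapir's theorem \cite{Sa} states that a finitely generated group with a recursive aspherical presentation embeds in a group with a finite aspherical presentation. It applies to $G_C$ whenever $C$ is computably enumerable. Indeed, if $\varrho_1,\varrho_2,\dots$ enumerates the relators without repetition, add a generator $z$ and use the relators $z,\varrho_1z,\varrho_2z^2,\dots$. This set is decidable, and the homotopy type of the presentation complex is unchanged.

Determinants do not change on passing to the larger group. So Proposition \ref{prop asph}, applied to $f_C^N$, gives for each $N\geq1$ a finite aspherical $3$-complex $X_{C,N}$ with $L^2$-torsion $N\log\det f_C$. With Proposition \ref{prop interval}, this proves the assertion about Turing degrees.

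Let $r$ be computable. By the theorem of W.~L\"uck and T.~Schick (\cite{LS}, \cite[Theorem 4.3]{L}), a compact orientable $3$-manifold whose interior is complete hyperbolic of finite volume has $L^2$-torsion equal to $-1/(6\pi)$ times that volume. The $k$-fold cyclic cover $M_k$ of the exterior of the figure-eight knot thus has torsion $-kv$, where
\[
v=-\frac1\pi\int_0^{\pi/3}\log(2\sin\theta)\,d\theta
\]
is positive and computable.

For large $N$ the interval $NJ$ lies to the right of $r$ and has length greater than $v$. So we can choose $N,k\geq1$ with $(r+kv)/N\in J$. Proposition \ref{prop interval} gives a decidable $C$ with $N\log\det f_C=r+kv$. Join $X_{C,N}$ to $M_k$ by an annulus whose ends are attached along essential loops. Both fundamental groups are torsion-free, so these loops have infinite order, and the union is a finite aspherical $3$-complex. The annulus and its boundary circles contribute zero by (T2) and (T3). By (T1) and (T2), the $L^2$-torsion of the union is $(r+kv)-kv=r$.
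\end{proof}

\begin{remark}
Unlike Theorem \ref{thm main}, Theorem \ref{thm asph} is not a complete description. We do not know whether every difference of $\Pi_2$ numbers is realized by a finite aspherical complex, nor which numbers are realized by closed aspherical manifolds. We have also stated the theorem for complexes rather than for groups. The value depends only on the fundamental group provided the determinant is trivial on its Whitehead group \cite[Theorem 3.93]{L}. That group is conjectured to vanish for all torsion-free groups, but we have not verified this for ours.
\end{remark}

\end{document}
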